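\documentclass[11pt,a4paper]{article}

\usepackage[top=3cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\we}{\wedge}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hd}{{\ast}}
\newcommand{\lr}{\lrcorner\,}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Scal}{Scal}

\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thr}{section}

\begin{document}

\title{A global first-order gauge for the constraints of the Teleparallel Equivalent of General Relativity}
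\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the gauge $\xi^I=0$ of Oko{\l}\'ow the constraints of the Teleparallel Equivalent of General Relativity contain one second-order term: the exterior derivative of the two-form $\sigma=\theta_I\we\hd d\theta^I$. This term was known to be removable by a rotation of the coframe locally and for real-analytic metrics. We prove that it is removable globally, for every smooth metric on every oriented three-manifold, compact or not. In fact, an arbitrarily small rotation makes $\sigma$ exact. We also show that the stronger gauge $\sigma=0$ can be reached locally for all smooth data, and we construct vacuum data on lens spaces for which it cannot be reached globally.
\end{abstract}

\section{Introduction}

The scalar constraint of General Relativity is of second order in the spatial metric. In the Teleparallel Equivalent of General Relativity (TEGR) the metric is replaced by a coframe, and one may try to spend the resulting Lorentz gauge freedom on lowering this order. The purpose of this paper is to show that this can always be done on the entire spatial slice $\Sigma$.

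We work with the Hamiltonian formulation studied by Oko{\l}\'ow in \cite{oko}, whose configuration variables are three functions $(\xi^I)$ and a coframe $(\theta^I)$ on $\Sigma$. The main result of \cite{oko} is that $(\xi^I)$ can be gauge-transformed to zero on all of $\Sigma$. The coframe is then orthonormal, and second derivatives enter the constraints only through $d\sigma$, where
\begin{equation}
\sigma\equiv\sigma(\theta):=\theta_I\we\hd d\theta^I .
\label{sigma}
\end{equation}
Section 7 of \cite{oko} asks whether $d\sigma$, or even $\sigma$, can be gauge-transformed to zero while $\xi^I=0$ is maintained. Both questions are left open there.

The best answer known to us is due to Oko{\l}\'ow and Szymankiewicz \cite{os}. They observed that $\sigma=0$ holds exactly when the coframe is {\em coclosed}, $d\hd\theta^I=0$. By a theorem of Bryant (see \cite[Theorem 4.1]{os}) such orthonormal coframes exist {\em locally} for {\em real-analytic} metrics. Coclosed coframes correspond to generalized Killing spinors \cite{ms}, whose deformations were studied in \cite{fm}. A related global result is that of Lin \cite{lin}: every closed oriented Riemannian three-manifold carries three orthogonal divergence-free vector fields of a common non-zero length. This length need not be constant, so the result does not provide a gauge.

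We will answer both questions of \cite{oko}. Our main result (Theorems \ref{main} and \ref{gauge}) is that {\em every} smooth point of the phase space can be gauge-transformed to one at which
\[
\xi^I=0,\qquad \sigma=d\gamma
\]
{\em everywhere} on $\Sigma$, for some smooth one-form $\gamma$. Nothing is assumed about the topology of $\Sigma$, or about the curvature or completeness of the metric. In this gauge the scalar constraint is an algebraic equation for $(d\theta^I)$ and the momenta.

We will then turn to the stronger condition $\sigma=0$. We will remove the analyticity assumption from the local result (Theorem \ref{local}) and show that the corresponding global statement is false, even on the constraint surface (Theorem \ref{nogo}). Thus in the main result $d\gamma$ cannot be replaced by zero.

\section{Preliminaries}

\subsection{The constraints in the gauge $\xi^I=0$}

Throughout, $\Sigma$ is a connected oriented three-manifold without boundary, and fields are smooth unless stated otherwise. A point of the phase space consists of functions $\xi^I$, a global coframe $\theta=(\theta^I)$, and their conjugate momenta: three-forms $\zeta_I$ and two-forms $r_I$. Indices $I,J,\ldots\in\{1,2,3\}$ are moved with $\delta_{IJ}$. There are boost, rotation, vector and scalar constraints, all of the first class. The first two generate local Lorentz transformations, which preserve the spatial metric $q$. By a {\em gauge transformation} we will mean a finite composition of flows generated by these two constraints.

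By \cite[Sections 3 and 4]{oko} every point can be gauge-transformed to one with $\xi^I=0$. There $q=\theta_I\otimes\theta^I$. Let $\hd$, $\nabla$ and $\Scal$ be the Hodge operator, the Levi-Civita connection and the scalar curvature of $q$, and let $(\ve_I)$ be the frame dual to $\theta$. Define matrices $(r^{IJ})$, $(\beta^{IJ})$ and a quadratic form $Q$ by
\[
2\hd r^I=r^{IJ}\theta_J,\qquad 2\hd d\theta^I=\beta^{IJ}\theta_J,\qquad Q(M):=M^{IJ}M_{JI}-\tfrac12(M^K{}_K)^2 .
\]
The four constraints then read \cite[Sections 5 and 6]{oko}
\begin{gather}
\ve^I\lr\zeta_I+\sigma=0,\qquad r^{[IJ]}=0,\qquad dr^J+d\theta^I\we\ve^J\lr r_I=0,\label{brv}\\
Q(r)+Q(\beta)+8\hd d\sigma=0.\label{scal}
\end{gather}
We will use the following facts from \cite[Sections 3 and 4.1]{os}. First,
\begin{gather}
\sigma=\tfrac12\beta^{[IJ]}\theta_I\we\theta_J,\qquad \hd\sigma=(\dv\ve_I)\,\theta^I,\label{sig-div}\\
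Q(\beta)+8\hd d\sigma=-4\Scal.\label{Scal}
\end{gather}
Second, for symmetric $(r^{IJ})$ the vector constraint is equivalent to $\nabla_Jr^{IJ}=0$. Third, the rotation, vector and scalar constraints are together equivalent to the vacuum Einstein constraints for $q$ and the extrinsic curvature
\begin{equation}
K_{IJ}=\tfrac12r_{IJ}-\tfrac14r^L{}_L\,\delta_{IJ}.
\label{K}
\end{equation}

\subsection{Rotations of the coframe}

Reversing the orientation of $\Sigma$ only changes the sign of $\sigma$. We may therefore assume that $\theta$ is positively oriented, so that $\eps_{123}=1$. For $u\in\R^3$ let
\[
\hat u_{IK}:=u^J\eps_{JIK},\qquad T(u):=\int_0^1e^{-t\hat u}\,dt .
\]
Then $\hat uv=-u\times v$ and $T(u)v=v+\frac12u\times v+O(|u|^2|v|)$.

\begin{lm}\label{rot}
Let $\xi^I=0$, $u:\Sigma\to\R^3$ and $\tilde\theta:=e^{\hat u}\theta$. There is a gauge transformation which preserves $\xi^I=0$ and maps $\theta$ to $\tilde\theta$. Moreover,
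\begin{equation}
\sigma(\tilde\theta)=\sigma(\theta)+\mu_I\we\theta^I,\qquad \mu:=T(u)\,du,\qquad d\mu_I=\tfrac12\eps_{IJK}\,\mu^J\we\mu^K .
\label{law}
\end{equation}
Under a variation $\dot u$ of $u$ the form $\sigma(\tilde\theta)$ varies by
\begin{equation}
dv_I\we\tilde\theta^I=d(v_I\tilde\theta^I)-v_I\,d\tilde\theta^I,\qquad v:=e^{\hat u}T(u)\dot u .
\label{var}
\end{equation}
\end{lm}

\begin{proof}
The rotation constraint smeared with a one-form $b$ leaves $(\xi^I)$ fixed and moves the coframe according to $d\theta^I_\lambda/d\lambda=\hd(b\we\theta^I_\lambda)$ \cite[Section 7.1]{oko}. Take the fixed one-form $b=u_J\theta^J$. Since $\hat uu=0$, the curve $\theta_\lambda=e^{\lambda\hat u}\theta$ satisfies $b=u_J\theta^J_\lambda$, and therefore it solves this equation. The constraint is affine in the momenta and its momentum-dependent part contains no derivatives. Hence at each point of $\Sigma$ the momenta obey an inhomogeneous linear ODE with smooth coefficients, and the flow exists up to $\lambda=1$.

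Let $\Lambda=e^{\hat u}$. The formula for the differential of the exponential map gives $\Lambda^{-1}d\Lambda=\hat\mu$, and the last equation in \eqref{law} is the Maurer--Cartan equation. For $\tilde\ve_I=\Lambda_{IJ}\ve^J$ we have
\[
(\dv\tilde\ve_I)\tilde\theta^I-(\dv\ve_I)\theta^I=\Lambda^I{}_K\,\ve^J(\Lambda_{IJ})\,\theta^K=\mu^L(\ve^J)\,\eps_{LKJ}\,\theta^K=\hd(\mu_L\we\theta^L),
\]
which together with \eqref{sig-div} proves \eqref{law}. Finally, $\tilde\theta$ varies by $\hat v\tilde\theta$, so \eqref{var} follows from \eqref{law} applied to the coframe $\tilde\theta$.
\end{proof}

\section{Gauge $\sigma=d\gamma$}

This section is devoted to the proof of the following theorem. For the gauge fixing we need only the case $\tau=0$.

\begin{thr}\label{main}
Let $\theta$ be a coframe and $\tau$ a two-form on $\Sigma$, and let $\eta>0$. There exist a smooth map $u:\Sigma\to\R^3$ with $\sup|u|<\eta$ and a smooth one-form $\gamma$ such that
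\[
\sigma(e^{\hat u}\theta)=\tau+d\gamma\quad\text{on }\Sigma .
\]
\end{thr}

The difficulty is visible in \eqref{var}. Modulo exact forms the linearized operator is $v\mapsto-v_Id\tilde\theta^I$, and for the Cartesian coframe of $\R^3$ it is zero. We will therefore first rotate $\theta$ by a small, rapidly oscillating angle. The oscillation will solve the equation approximately, and it will make the vector fields dual to the two-forms $d\tilde\theta^I$ span the tangent space together with their Lie brackets. The linearized equation can then be solved by a differential operator, and a Nash--Moser iteration yields an exact solution.

The general tools are not new. Oscillatory corrections and iteration with smoothing go back to Nash \cite{nash1,nash2}, and the inversion of underdetermined operators by differential ones to Gromov \cite[Section 2.3]{gromov}. Assigning different frequencies to overlapping patches is a device familiar from convex integration, see e.g.\ \cite{dls}. What is specific to our problem is the oscillation \eqref{U0} and Lemma \ref{brackets}.

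\subsection{Rescaling}

We begin by magnifying $\Sigma$ so that it looks flat on large balls. Below $\nu>0$ is a small parameter.

\begin{lm}\label{resc}
There is a positive function $\rho_0$ on $\Sigma$ with the following property. Let
\[
\rho:=\nu^3\rho_0,\qquad \vt^I:=\theta^I/\rho .
\]
For small $\nu$ every $p\in\Sigma$ is the centre of a chart $x_p$ onto the ball $\{|x|<10/\nu\}$, in which the components of the forms
\begin{equation}
\vt^I-dx_p^I,\qquad d\ln\rho,\qquad \frac{d\theta^I}{\nu^2\rho},\qquad \frac{\sigma(\theta)-\tau}{\nu^2\rho}
\label{small}
\end{equation}
have $C^j$ norms at most $C_j\nu$ for every $j$. The constants $C_j$ do not depend on $p$ or $\nu$.
\end{lm}

\begin{proof}
Choose a locally finite family $O_1,O_2,\ldots$ of open sets, each with compact closure contained in a chart, and compact sets $K_n\subset O_n$ covering $\Sigma$. For $p\in K_n$ change the $n$-th chart affinely to coordinates $y$ with $y(p)=0$ and $dy^I=\theta^I$ at $p$. Write $\theta^I=\Theta^I{}_Jdy^J$. By compactness there are numbers $\delta_n>0$ and $M_{n,j}\geq1$, independent of $p\in K_n$, such that the ball $|y|<\delta_n$ lies in $O_n$ and $M_{n,j}$ bounds the $C^j(O_n)$ norms of the components of $\theta^I$, $d\theta^I$ and $\sigma(\theta)-\tau$.

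Choose $\rho_0>0$ whose $C^n(O_n)$ norm in all these coordinates is at most $\min(\delta_n/10,1/M_{n,n})$, for every $n$. To obtain it, add up the members of a compactly supported locally finite partition of unity with small enough positive coefficients. Each support meets finitely many $O_n$, so each coefficient is subject to finitely many conditions.

Put $x_p:=y/\rho(p)$. The ball $|x_p|<10/\nu$ lies in $O_n$. For $1\leq j\leq n$ the $j$-th derivatives of $\Theta$ and of $\rho/\rho(p)$ with respect to $x_p$ are at most $\nu^3$. For a fixed $j$ the finitely many $n<j$ only contribute a constant factor. Hence $\Theta-\mathbf 1$ and $\rho/\rho(p)-1$ have $C^j$ norms at most $C_j\nu^2$ on the ball. Since $\vt=(\rho(p)/\rho)\,\Theta\,dx_p$, this settles the first two forms in \eqref{small}. If a two-form $\omega$ has components $\omega_{JK}$ in the coordinates $y$, then $\omega/(\nu^2\rho)$ has components $\nu\,(\rho(p)/\rho)\,\rho_0(p)\,\omega_{JK}$ in the coordinates $x_p$. This settles the other two.
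\end{proof}

Let $D_I:=\rho\,\ve_I$ be the frame dual to $\vt$. From now on tensors are identified with their components in this frame, and
\[
|w|_j:=\max_{i\leq j}\ \max_{I_1,\ldots,I_i}\ \sup_\Sigma|D_{I_1}\cdots D_{I_i}w| .
\]
These norms are uniformly equivalent to the suprema of the $C^j$ norms in the charts $x_p$. All constants below are independent of $\nu$, and $w=O(\nu^k)$ means that $|w|_j\leq C_j\nu^k$ for {\em every} $j$. In particular $[D_I,D_J]=O(\nu)$.

Choose a maximal set $P\subset\Sigma$ of points at mutual distances at least $1/\nu$ in the metric $\vt_I\otimes\vt^I$. In every chart $x_p$ this metric is Euclidean up to $O(\nu)$. So for small $\nu$ each chart contains the metric ball of radius $9/\nu$ about its centre, and the sets $\{|x_p|<2/\nu\}$, $p\in P$, cover $\Sigma$. Let $B_p:=\{|x_p|<4/\nu\}$. The metric balls of radius $1/(2\nu)$ about those $p'\in P$ for which $B_{p'}$ meets $B_p$ are disjoint and lie in the chart $x_p$. Comparing volumes we see that there are fewer than $m$ of them, where $m$ is an absolute constant. We can thus colour $P$ with colours $l=1,\ldots,m$ so that balls $B_p$ of the same colour are disjoint.

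Fix a smooth $\kappa:\R^3\to[0,1]$ equal to $1$ for $|x|\leq2$ and to $0$ for $|x|\geq3$. Set $\kappa_p:=\kappa(\nu x_p)$ on $B_p$ and $\kappa_p:=0$ elsewhere. Then $D_I\kappa_p=O(\nu)$.

\subsection{The equation}

We look for $u$ and $\gamma$ of the form
\begin{equation}
u=\nu U,\qquad \gamma=\nu\,U_I\theta^I+\nu^2\rho\,\Gamma,
\label{ansatz}
\end{equation}
where $U:\Sigma\to\R^3$ and $\Gamma$ is a one-form. Let $\tilde\theta=e^{\nu\hat U}\theta$ and
\[
E_\nu(U):=\nu^{-1}\big(T(\nu U)-\mathbf 1\big),\qquad d_\rho\Gamma:=\rho^{-1}d(\rho\Gamma)=d\Gamma+d\ln\rho\we\Gamma .
\]
The matrix $E_\nu(U)$ is smooth in $(\nu,U)$, also at $\nu=0$, where $E_0(U)V=\frac12U\times V$. By \eqref{law} we have to find a zero of
\begin{equation}
\Fc:=\frac{\sigma(\tilde\theta)-\tau-d\gamma}{\nu^2\rho}=\big(E_\nu(U)dU\big)_I\we\vt^I-d_\rho\Gamma+\frac{\sigma(\theta)-\tau-\nu\,U_Id\theta^I}{\nu^2\rho}.
\label{F}
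\end{equation}

Let $\bar\eps:=\vt^1\we\vt^2\we\vt^3$ and define vector fields $X_I$, depending on $U$, by
\begin{equation}
X_I\lr\bar\eps=\frac{d\tilde\theta_I}{\nu\rho}=\nu^{-1}d(e^{\nu\hat U})_{IK}\we\vt^K+\nu\,(e^{\nu\hat U})_{IK}\frac{d\theta^K}{\nu^2\rho}.
\label{X}
\end{equation}
The forms $X_I\lr\rho\bar\eps$ are closed. Therefore the fields $X_I$ and all their Lie brackets preserve the volume form $\rho\bar\eps$. It follows from \eqref{var} that the derivative of $\Fc$ in a direction $(\dot U,\dot\Gamma)$ is
\begin{equation}
\Fc'(\dot U,\dot\Gamma)=d_\rho\Xi-V^IX_I\lr\bar\eps,
\label{F'}
\end{equation}
where
\begin{equation}
V:=e^{\nu\hat U}T(\nu U)\dot U,\qquad \Xi:=\big(E_\nu(U)\dot U\big)_I\vt^I-\dot\Gamma .
\label{VXi}
\end{equation}
For bounded $U$ and small $\nu$ the pointwise linear map $(\dot U,\dot\Gamma)\mapsto(V,\Xi)$ is invertible, and its inverse is smooth in $(\nu,U)$.

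\subsection{Choice of an approximate solution}

Let $k_l:=2^{(l-1)/m}$, $l=1,\ldots,m$. For $0\neq n\in\Z^m$ the number $n\cdot k$ is a non-zero algebraic integer in the field $\mathbb Q(2^{1/m})$. Its norm has modulus at least one and its conjugates are $O(|n|)$, so
\begin{equation}
|n\cdot k|\geq C^{-1}|n|^{1-m}.
\label{dio}
\end{equation}
Let $j_0$ be the first positive zero of the Bessel function $J_0$. For $\chi\in\R^m$ and $s\in\Tor^m=(\R/2\pi\Z)^m$ define
\[
h(\chi,s):=j_0\sum_l\chi_l\sin s_l,\qquad e^{ih}=:\sum_{n\in\Z^m}c_n(\chi)e^{in\cdot s},\qquad Z(\chi,s):=\sum_{n\neq0}\frac{c_n(\chi)}{i\,n\cdot k}e^{in\cdot s}.
\]
The coefficients $c_n$ and their derivatives decay rapidly in $n$, so $Z$ is smooth by \eqref{dio}. Since $c_0(\chi)=\prod_lJ_0(j_0\chi_l)$,
\begin{equation}
\sum_lk_l\frac{\partial Z}{\partial s_l}=e^{ih}\qquad\text{whenever some $\chi_l$ equals $1$.}
\label{dZ}
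\end{equation}

Call a smooth function $G(\chi,s^1,s^2,s^3)$ on $\R^m\times(\Tor^m)^3$ {\em admissible} if, for each $l$, its restriction to $\chi_l=0$ does not depend on $(s^1_l,s^2_l,s^3_l)$. Admissible functions form an algebra, which is preserved by the operators $\Dc_I:=\sum_lk_l\,\partial/\partial s^I_l$. It contains $Z^I:=Z(\chi,s^I)$ and
\[
a:=\cos h(\chi,s^1),\quad g:=\cos h(\chi,s^2),\quad b:=\sin h(\chi,s^2),\quad c:=\cos h(\chi,s^3).
\]

An admissible $G$ defines a function $\un G$ on $\Sigma$ as follows. On each ball $B_p$ of colour $l$ substitute
\[
\chi_l=\kappa_p,\qquad s^I_l=k_l\,x^I_p,
\]
and outside the balls of colour $l$ substitute $\chi_l=0$, $s^I_l=0$. The function $\un G$ is smooth, because $\chi_l$ vanishes near every discontinuity of $s^I_l$. The substituted values always lie in the compact set
\[
\Kc:=\{\chi\in[0,1]^m:\max_l\chi_l=1\}\times(\Tor^m)^3 .
\]
On $B_p$ we have $D_Jx^I_p=\delta^I_J+O(\nu)$, so the chain rule gives
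\begin{equation}
\un G=O(1),\qquad D_I\un G=\un{\Dc_IG}+O(\nu).
\label{chain}
\end{equation}

Our approximate solution is
\begin{equation}
\begin{gathered}
U_0:=(f,0,\phi),\qquad \Gamma_0:=-\tfrac12f\phi\,\vt^2,\\
f:=\mathrm{Re}\,\un{Z^2},\qquad \phi:=\mathrm{Re}\,\un{Z^1}+\mathrm{Im}\,\un{Z^2}+\mathrm{Re}\,\un{Z^3}.
\end{gathered}
\label{U0}
\end{equation}
By \eqref{dZ} and \eqref{chain},
\begin{equation}
df=\un g\,\vt^2+O(\nu),\qquad d\phi=\un a\,\vt^1+\un b\,\vt^2+\un c\,\vt^3+O(\nu).
\label{dfdphi}
\end{equation}
The last term in \eqref{F} is $O(\nu)$ by Lemma \ref{resc}. Hence at $(U_0,\Gamma_0)$
\begin{equation}
\Fc=\tfrac12(\phi\,df-f\,d\phi)\we\vt^2+\tfrac12d(f\phi)\we\vt^2+O(\nu)=\phi\,df\we\vt^2+O(\nu)=O(\nu).
\label{approx}
\end{equation}
Moreover, \eqref{X} gives $X_1\lr\bar\eps=d\phi\we\vt^2+O(\nu)$ and $X_2\lr\bar\eps=df\we\vt^3-d\phi\we\vt^1+O(\nu)$, that is,
\begin{equation}
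X_1=-\un c\,D_1+\un a\,D_3+O(\nu),\qquad X_2=\un g\,D_1-\un c\,D_2+\un b\,D_3+O(\nu).
\label{X12}
\end{equation}

\subsection{Inversion of the linearized equation}

\begin{lm}\label{brackets}
Let $a(x)$, $h(y)$ and $c(z)$ be non-constant real-analytic functions on $\R$, and let $g=\cos h$, $b=\sin h$. Then the vector fields
\[
X=-c\,\partial_x+a\,\partial_z,\qquad Y=g\,\partial_x-c\,\partial_y+b\,\partial_z
\]
and their iterated Lie brackets span the tangent space at every point of $\R^3$.
\end{lm}

\begin{proof}
By Nagano's theorem \cite{nagano}, through every point there passes a connected immersed submanifold $L$ whose tangent space at each of its points is the set of values of the Lie algebra generated by the analytic fields $X$ and $Y$. We have to show that $\dim L=3$.

Suppose that $c=0$ on $L$. The zeros of $c$ are isolated, so $z$ is constant on $L$. Hence $a=Xz$ and $b=Yz$ vanish on $L$. Then $x$ is constant on $L$ too, and $g=Yx=0$. This contradicts $g^2+b^2=1$.

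Thus $L$ contains a point with $c\neq0$. There $X$ and $Y$ are independent, so $\dim L\geq2$. Since $Yy=-c$ and the zeros of $g$ are isolated, $cg\neq0$ on a non-empty open subset $L'$ of $L$. Assume that $\dim L=2$. We have $[X,Y]=bc'\partial_x-ac'\partial_y-ga'\partial_z$ and
\[
\det(X,Y,[X,Y])=-g\,(c^2a'+a^2c'),\qquad \det(X,Y,\partial_y)=bc+ag .
\]
Therefore the analytic function $c^2a'+a^2c'$ of $(x,z)$ vanishes on $L'$. It does not vanish identically. Otherwise, fixing $z$ with $c(z)\neq0$, we would get $a'=\mathrm{const}\cdot a^2$, and every solution of this equation on the whole of $\R$ is constant.

Consequently the projection of $L'$ to the $(x,z)$-plane has empty interior, and so it has rank less than two everywhere. This means that $\partial_y$ is tangent to $L'$. So $L'$ contains a segment parallel to the $y$-axis on which $bc+ag=0$. Then $\tan h(y)=-a/c$ is constant on an interval, which is impossible.
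\end{proof}

From now on we regard $\Fc$ as a function $\Fc(w)$ of $w:=(U-U_0,\Gamma-\Gamma_0)$. We consider only fields for which all norms $|\cdot|_j$ are finite.

\begin{lm}\label{inverse}
There are an integer $N\geq2$ and a number $\delta>0$ such that for small $\nu$ and $|w|_N\leq\delta$ the operator $\Fc'(w)$ has a linear right inverse $\Rc(w)$, and
\begin{gather}
|\Rc(w)\omega|_0\leq C|\omega|_{N-1},\qquad |\Rc(w)\Fc(w)|_j\leq C_j(1+|w|_{j+N})\quad(j\geq0),\label{R-est}\\
|\Fc'(w)v|_{N-1}\leq C|v|_N,\qquad |\Fc(w+v)-\Fc(w)-\Fc'(w)v|_{N-1}\leq C|v|^2_N .\label{F-est}
\end{gather}
In the last inequality it is assumed that $|w+v|_N\leq\delta$.
\end{lm}

\begin{proof}
By a {\em bracket of length $i$} we mean a field $[X_{I_1},[X_{I_2},\ldots,X_{I_i}]\ldots]$ with indices in $\{1,2\}$. Let first $w=0$. By \eqref{chain}, \eqref{X12} and $[D_I,D_J]=O(\nu)$, each bracket equals $\un{G^I}D_I+O(\nu)$. Here the admissible functions $G^I$ are computed from $(-c,0,a)$ and $(g,-c,b)$ by the coordinate formula for Lie brackets, with $\Dc_I$ in place of partial derivatives.

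Given $(\chi,s^1,s^2,s^3)\in\Kc$, evaluate $a,b,c,g$ at $(\chi,s^1+xk,s^2+yk,s^3+zk)$. The resulting functions on $\R^3$ satisfy the assumptions of Lemma \ref{brackets}, since the $k_l$ are distinct and positive and $\chi\neq0$. The value of $(G^I)$ at the given point of $\Kc$ is the corresponding bracket of $X$ and $Y$ at the origin. So the vectors $(G^I)$ span $\R^3$ at every point of $\Kc$. By compactness, brackets of length at most some $\ell$ suffice on all of $\Kc$, with a uniform lower bound on their Gram matrix.

Put $N:=2\ell$. By \eqref{X}, the components of a bracket of length at most $\ell$ are fixed smooth functions of $\nu$, of the derivatives of $w$ up to order $\ell$, and of finitely many fields which are $O(1)$. Hence there is $\delta>0$ such that for small $\nu$ and $|w|_N\leq\delta$ the matrix
\[
\mathbb G:=\sum_WW\otimes W
\]
satisfies $\mathbb G\geq C^{-1}\mathbf 1$ on $\Sigma$. The sum runs over the brackets $W$ of length at most $\ell$. Every two-form $\omega=Y\lr\bar\eps$ can now be written as
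\begin{equation}
\omega=\sum_W\psi_W\,W\lr\bar\eps,\qquad \psi_W:=W\cdot\mathbb G^{-1}Y .
\label{decomp}
\end{equation}
If $X$ and $W$ preserve $\rho\bar\eps$, then Cartan's formula for the Lie derivative of $\psi\,W\lr\rho\bar\eps$ along $X$ gives, for every function $\psi$,
\begin{equation}
\psi\,[X,W]\lr\bar\eps=(W\psi)\,X\lr\bar\eps-(X\psi)\,W\lr\bar\eps+d_\rho\big(\psi\,X\lr(W\lr\bar\eps)\big).
\label{cartan}
\end{equation}
Applying \eqref{cartan} at most $\ell-1$ times to each term of \eqref{decomp} we bring $\omega$ to the form $d_\rho\Xi-V^IX_I\lr\bar\eps$. In view of \eqref{F'} and \eqref{VXi} this defines a right inverse $\Rc(w)$.

By construction $\Rc(w)$ is a linear differential operator of order less than $\ell$. Its coefficients are fixed smooth functions of $\nu$, of the derivatives of $w$ up to order $N$, and of finitely many $O(1)$ fields, and these arguments stay in a compact set. This gives the first estimate in \eqref{R-est}. The components of $\Rc(w)\Fc(w)$ are functions of the same kind. So the second estimate is the usual bound for a composite function, which follows from the chain rule and the interpolation inequality \eqref{interp} below. Finally, by \eqref{F}, $\Fc(w)$ is such a function involving only $w$ and its first derivatives, and Taylor's formula gives \eqref{F-est}.
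\end{proof}

\subsection{From the approximate solution to an exact one}

The functions $\pi_p:=\kappa_p/\sum_{p'}\kappa_{p'}$ form a partition of unity with $\pi_p=O(1)$. Applying the standard interpolation inequality on $\R^3$ to each $\pi_pw$ we get
\begin{equation}
|w|_i\leq C_j|w|_0^{1-i/j}|w|_j^{i/j}\qquad(0<i<j).
\label{interp}
\end{equation}
Let $M:=9N+5$. Take a smooth function $\varphi$ supported in the unit ball of $\R^3$, with integral $1$ and with vanishing moments of orders $1,\ldots,M$. For $t\geq1$ let $S_tw$ be the sum over $p\in P$ of the convolutions of $\pi_pw$ with $t^3\varphi(tx)$, computed in the charts $x_p$. The $p$-th term is supported in $B_p$, so at most $m$ terms contribute at any point. The usual convolution estimates therefore give
\begin{equation}
|S_tw|_j\leq C_jt^{j-i}|w|_i\quad(i\leq j),\qquad |w-S_tw|_N\leq Ct^{N-M}|w|_M .
\label{smooth}
\end{equation}

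The next lemma is a Nash--Moser theorem, arranged as in \cite{sr}. We include the proof because uniformity in $\nu$ is essential.

\begin{lm}\label{NM}
There is $e_*>0$, independent of $\nu$, such that if $|\Fc(0)|_{N-1}\leq e_*$, then $\Fc(w)=0$ for some smooth $w$ with $|w|_N\leq\delta$.
\end{lm}

\begin{proof}
Let $t_0\geq2$, $t_{n+1}:=t_n^{3/2}$ and $e_*:=t_0^{-4N-2}$. The constants below do not depend on $t_0$ or $n$. Define
\[
w_0:=0,\qquad v_n:=-\Rc(w_n)\Fc(w_n),\qquad w_{n+1}:=w_n+S_{t_n}v_n .
\]
We claim that for large $t_0$ and all $n$
\begin{equation}
|w_n|_N\leq\delta,\qquad |\Fc(w_n)|_{N-1}\leq t_n^{-4N-2}.
\label{ind}
\end{equation}
This holds for $n=0$. Suppose that it holds up to the index $n$. By \eqref{R-est} and \eqref{smooth}, for $i\leq n$ and every $j$,
\[
1+|w_{i+1}|_{j+N}\leq C_jt_i^N(1+|w_i|_{j+N}).
\]
We have $t_0\cdots t_{n-1}\leq t_n^2$, and $(C_j)^n\leq C_j't_n$ since $t_n\geq2^{(3/2)^n}$. Thus \eqref{R-est} and \eqref{smooth} yield
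\begin{equation}
|v_n|_j\leq C_jt_n^{2N+1},\qquad |v_n|_0\leq Ct_n^{-4N-2},\qquad |S_{t_n}v_n|_N\leq Ct_n^{-3N-2},
\label{v-est}
\end{equation}
and likewise for the earlier indices. Hence $|w_{n+1}|_N\leq C\sum_it_i^{-3N-2}\leq\delta$ for large $t_0$. Since $\Fc(w_n)+\Fc'(w_n)v_n=0$, the estimates \eqref{F-est}, \eqref{smooth} and \eqref{v-est} give
\[
|\Fc(w_{n+1})|_{N-1}\leq C|v_n-S_{t_n}v_n|_N+C|S_{t_n}v_n|_N^2\leq C't_n^{-6N-4}=C't_n^{-1}\,t_{n+1}^{-4N-2}.
\]
Taking $t_0\geq C'$ completes the induction.

By \eqref{interp} and \eqref{v-est}, for every $j$,
\[
|w_{n+1}-w_n|_j\leq C_j|v_n|_0^{1/2}|v_n|_{2j}^{1/2}\leq C_j't_n^{-N-1/2}.
\]
So $(w_n)$ converges in every norm to a smooth $w$, and $\Fc(w)=0$ by \eqref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{approx}, $|\Fc(0)|_{N-1}\leq C\nu$. For small $\nu$ Lemma \ref{NM} provides a smooth zero $(U,\Gamma)$ of \eqref{F} with $\sup|U|\leq C$. The fields \eqref{ansatz} then satisfy $\sigma(e^{\hat u}\theta)=\tau+d\gamma$, and $\sup|u|\leq C\nu<\eta$ if $\nu$ is small enough.
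\end{proof}

\section{The constraints in the gauge $\xi^I=0$, $\sigma=d\gamma$}

Let us apply in turn the boost of \cite{oko} and the rotation given by Lemma \ref{rot} and Theorem \ref{main} with $\tau=0$. We obtain the following result.

\begin{thr}\label{gauge}
Every point of the phase space can be gauge-transformed to a point at which $\xi^I=0$ and $\sigma=d\gamma$ on the whole of $\Sigma$, for some smooth one-form $\gamma$. At such a point the boost constraint reads $\ve^I\lr\zeta_I=-d\gamma$. The gauge condition and the remaining constraints form the first-order system
\begin{equation}
\begin{aligned}
\theta_I\we\hd d\theta^I&=d\gamma, &\qquad dr^J+d\theta^I\we\ve^J\lr r_I&=0,\\
r^{[IJ]}&=0, & Q(r)+Q(\beta)&=0 .
\end{aligned}
\label{system}
\end{equation}
\end{thr}

Every oriented three-manifold is parallelizable. Therefore {\em every smooth solution $(q,K)$ of the vacuum Einstein constraints on an oriented three-manifold comes from a global smooth solution of \eqref{system}}, via $q=\theta_I\otimes\theta^I$ and \eqref{K}. Conversely, every solution of \eqref{system} gives vacuum data. The one-form $\gamma$ occurs in \eqref{system} only in the gauge condition. The scalar constraint is symmetric under the exchange of $r^I$ and $d\theta^I$, a property obtained in \cite{os} locally for analytic metrics.

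Let us note that the rotation is small only in the uniform norm, and that no fall-off at infinity is claimed. In an asymptotically Cartesian coframe the flux of $\sigma$ through large spheres tends to a multiple of the ADM energy (see e.g.\ \cite{maluf}), while the flux of $d\gamma$ is zero. So for data of non-zero energy a coframe in our gauge is never asymptotically Cartesian.

\section{Can $\sigma$ itself be annihilated?}

We now consider the condition $\sigma=0$. By \eqref{sig-div} it is equivalent to $\beta^{[IJ]}=0$ and to $\dv\ve_I=0$.

\subsection{Local existence for smooth metrics}

\begin{thr}\label{local}
Every smooth Riemannian metric on $\Sigma$ has a smooth coclosed orthonormal coframe near any given $p\in\Sigma$. Every point of the phase space can be gauge-transformed so that $\xi^I=0$ on $\Sigma$ and $\sigma=0$ near $p$.
\end{thr}

The equation $\sigma=0$ is not elliptic, but its linearization becomes overdetermined elliptic when it is supplemented by its exterior derivative, provided $(\beta^{IJ})$ is definite. Flamencourt and Moroianu \cite{fm} used this fact to study infinitesimal deformations in positive scalar curvature. We will see that at a single point definiteness can be arranged for any curvature.

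\begin{proof}
Let $\theta$ be an orthonormal coframe near $p$. A rotation $e^{\hat u}$ with $u(p)=0$ changes $\beta^{IJ}(p)$ by $2(\ve^Iu^J-\delta^{IJ}\ve_Ku^K)$, which is an arbitrary matrix. We may therefore assume that
\[
\beta(p)=\mathrm{diag}(t,t,s),\qquad t=\frac s4+\frac{2\Scal(p)}{s},
\]
with $s>0$ so large that $t>0$. Then $\sigma=0$ at $p$. Moreover $Q(\beta(p))=s^2/2-2ts=-4\Scal(p)$, so $d\sigma=0$ at $p$ by \eqref{Scal}.

Take coordinates $x$ centred at $p$ with $dx^I=\theta^I$ at $p$. Put $x=\nu y$ and $u=\nu U(y)$, where $y$ ranges over the closed unit ball. Write $\vt:=\theta/\nu$ and $\bar\mu:=T(\nu U)dU$. By \eqref{law},
\begin{align*}
\Phi_\nu(U)&:=\nu^{-2}\sigma(e^{\hat u}\theta)=\nu^{-2}\sigma(\theta)+\bar\mu_I\we\vt^I,\\
\Psi_\nu(U)&:=\nu^{-3}d\sigma(e^{\hat u}\theta)=\nu^{-3}d\sigma(\theta)+\tfrac12\eps_{IJK}\,\bar\mu^J\we\bar\mu^K\we\vt^I-\bar\mu_I\we\nu^{-2}d\theta^I .
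\end{align*}
In the coordinates $y$ the components of both forms are smooth functions of $(\nu,y,U,\partial U)$, also at $\nu=0$. They vanish at $\nu=0$, $U=0$. Their linearization in $U$ there is
\[
\mathcal LU=\big(d(U_Idy^I),\ -\tfrac12\beta^{IJ}(p)\,\partial_JU_I\;d^3y\big).
\]

Fix $0<\alpha<1$ and let $\mathcal Z$ be the space of closed two-forms of class $C^{1,\alpha}$ on the ball. Using the Euclidean Hodge operator and the inverse of the Dirichlet Laplacian, define $\Pi\omega:=\omega-\hd d\Delta^{-1}\hd d\omega$. This is a bounded projection of the $C^{1,\alpha}$ two-forms onto $\mathcal Z$.

The operator $\mathcal L:C^{2,\alpha}\to\mathcal Z\times C^{1,\alpha}$ is onto. Indeed, every element of $\mathcal Z$ has a primitive of class $C^{2,\alpha}$ \cite[Chapter 8]{cdk}. Adding a gradient $\partial_I\psi$ to $U_I$ does not change the first component of $\mathcal LU$. It gives the second component any prescribed value, because the Dirichlet problem for the elliptic operator $\beta^{IJ}(p)\partial_I\partial_J$ is solvable in $C^{3,\alpha}$.

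The continuously differentiable map $(\nu,U)\mapsto(\nu,\Pi\Phi_\nu(U),\Psi_\nu(U))$ thus has a surjective derivative at the origin, and so it is open there. Hence for small $\nu>0$ there is $U$, as small in $C^{2,\alpha}$ as we wish, with $\Pi\Phi_\nu(U)=0$ and $\Psi_\nu(U)=0$. Since $d\Phi_\nu=\nu\Psi_\nu$, the form $\Phi_\nu(U)$ is closed. Therefore $\Phi_\nu(U)=\Pi\Phi_\nu(U)=0$.

It remains to prove smoothness. The symbol of $\mathcal L$ is injective: if $k\neq0$, $k\times V=0$ and $\beta^{IJ}(p)k_JV_I=0$, then $V=0$. Apply the formal adjoint $\mathcal L^*$ to the first-order equations $(\Phi_\nu,\Psi_\nu)=0$. We get a system
\[
A^{JK}(y,U,\partial U)\,\partial_J\partial_KU=B(y,U,\partial U)
\]
with smooth $A^{JK}$ and $B$. Its principal part is close to $\mathcal L^*\mathcal L$, so it is strongly elliptic. Interior Schauder regularity, applied repeatedly, shows that $U$ is smooth in the open ball.

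To obtain the statement about gauge transformations, multiply the generators $u$ of the two rotations by cut-off functions equal to one near $p$ and use Lemma \ref{rot}.
\end{proof}

\subsection{An estimate on the round sphere}

The global obstruction rests on the fact that on the unit sphere $S^3$ the homotopy class of a divergence-free orthonormal frame bounds its mean rate of rotation. We identify $S^3$ with the unit quaternions and write $\av{\cdot}$ for the mean value over $S^3$. Given an orientation, an orthonormal frame $(\ve_I)$ defines a field $A$ of endomorphisms by
\begin{equation}
\nabla_X\ve_I=AX\times\ve_I .
\label{A}
\end{equation}
Reversing the orientation changes the sign of $A$. We denote by $|A|$ the Hilbert--Schmidt norm.

\begin{lm}\label{bound}
If a divergence-free orthonormal frame on $S^3$ is homotopic to a left-invariant one, then $\av{|A|}\leq7$.
\end{lm}

Equation \eqref{codazzi} below is known \cite{fm}. Step 2 adapts the Jacobi inequality for the three-dimensional $\sigma_2$ equation (see \cite{wy,sy,cjz}) to a tensor which does not satisfy the Codazzi equation.

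\begin{proof}
{\em Step 1: a differential identity.} Since $\dv\ve_I=\ve_I\cdot\sum_J\ve_J\times A\ve_J$, the field $A$ is symmetric. The curvature of $S^3$ is $R(X,Y)V=-(X\times Y)\times V$. Differentiating \eqref{A} we thus get $(\nabla_XA)Y-(\nabla_YA)X=AX\times AY-X\times Y$. In orthonormal components,
\begin{equation}
\nabla_iA_{jk}-\nabla_jA_{ik}=\eps_{ijl}W_{lk},\qquad W:=\cof A-\mathbf 1 ,
\label{codazzi}
\end{equation}
where $\cof A$ is the matrix of cofactors. Let $H:=\tr A$ and $P:=H\mathbf 1-A$. Contracting \eqref{codazzi} with $\delta_{ik}$ gives $\nabla_iP_{ij}=0$. Contracting it with $\eps_{ijk}$ gives $\tr\cof A=3$, that is,
\begin{equation}
H^2-|A|^2=6 .
\label{gauss}
\end{equation}
As $|A|^2\geq H^2/3$, we have $H^2\geq9$. We choose the orientation for which $H\geq3$. The identity $|\cof A|^2=(\tr\cof A)^2-2H\det A$ yields
\begin{equation}
|W|^2=6-2H\det A .
\label{W2}
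\end{equation}

Taking the divergence of \eqref{codazzi} and commuting derivatives on the unit sphere we obtain
\[
\Delta A_{jk}=\nabla_j\nabla_kH+3A_{jk}-H\delta_{jk}+\eps_{ijl}\nabla_iW_{lk}.
\]
The symmetric matrices $A$ and $W$ commute, so $\eps_{ijl}A_{jk}W_{lk}=0$. Therefore
\[
P_{jk}\,\eps_{ijl}\nabla_iW_{lk}=-A_{jk}\,\eps_{ijl}\nabla_iW_{lk}=W_{lk}\,\eps_{ijl}\nabla_iA_{jk}=|W|^2 .
\]
Also $P_{jk}(3A_{jk}-H\delta_{jk})=18-2H^2$. The Laplacian of \eqref{gauss} reads $P_{jk}\Delta A_{jk}=|\nabla A|^2-|\nabla H|^2$. Combining these facts,
\begin{equation}
P_{jk}\nabla_j\nabla_kH=|\nabla A|^2-|\nabla H|^2-|W|^2+2H^2-18 .
\label{simons}
\end{equation}

{\em Step 2: a pointwise inequality.} We claim that
\begin{equation}
|\nabla A|^2\geq\tfrac23|W|^2+|\nabla H|^2+H^{-1}P_{jk}\nabla_jH\,\nabla_kH .
\label{jacobi}
\end{equation}
At a given point choose a basis in which $A=H\,\mathrm{diag}(m_1,m_2,m_3)$. In the rest of this step repeated indices are not summed. We have $\sum m_i=1$ and $\sum m_i^2<1$. Hence $m_i^2+(1-m_i)^2/2<1$, which means that $-1/3<m_i<1$.

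The matrix $W$ is diagonal. By \eqref{codazzi} its entries are the three differences of the numbers $\nabla_1A_{23}$, $\nabla_2A_{31}$, $\nabla_3A_{12}$. Each of these numbers occurs twice in $|\nabla A|^2$, so the components with three distinct indices contribute at least $\frac23|W|^2$.

Now fix $i$ and let $t_j:=\nabla_iA_{jj}$. By \eqref{codazzi}, $\nabla_jA_{ij}=t_j$. So the remaining components contribute the sum over $i$ of $q_i:=t_i^2+3\sum_{j\neq i}t_j^2$. Differentiating \eqref{gauss} gives $\nabla_iH=\sum_jm_jt_j$. By the Cauchy--Schwarz inequality,
\[
(\nabla_iH)^2\leq\Big(m_i^2+\frac13\sum_{j\neq i}m_j^2\Big)q_i\leq\frac{1+2m_i^2}{3}\,q_i .
\]
For $-1/3<m_i<1$ we have
\[
3-(2-m_i)(1+2m_i^2)=(1-m_i)(1+2m_i-2m_i^2)>0 .
\]
Hence $q_i\geq(2-m_i)(\nabla_iH)^2=(1+P_{ii}/H)(\nabla_iH)^2$, and \eqref{jacobi} follows.

{\em Step 3: integration.} Since $P$ is divergence-free, \eqref{W2}, \eqref{simons} and \eqref{jacobi} imply
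\[
\nabla_j\big(H^{-1}P_{jk}\nabla_kH\big)\geq H^{-1}\big(2H^2-18-\tfrac13|W|^2\big)=\tfrac23\big(\det A+3H-30/H\big).
\]
Integrating and using $H\geq3$ we get
\begin{equation}
\av{\det A+3H}\leq10 .
\label{int}
\end{equation}

For a left-invariant orthonormal frame $(\ve^0_I)$ the endomorphism in \eqref{A} is $\varsigma\mathbf 1$, where $\varsigma=\pm1$ depends on the orientation. By assumption $\ve_I=\Lambda_I{}^J\ve^0_J$ with a null-homotopic $\Lambda:S^3\to SO(3)$. Then
\[
(A-\varsigma\mathbf 1)X\times\ve_I=\big(d\Lambda(X)\Lambda^{-1}\big)_I{}^J\,\ve_J .
\]
So $\det(A-\varsigma\mathbf 1)$ times the volume form of $S^3$ is the pull-back under $\Lambda$ of an invariant volume form of $SO(3)$, and its integral vanishes. Since $\tr\cof A=3$, we have $\det(A-\varsigma\mathbf 1)=\det A+H-4\varsigma$. Thus $\av{\det A+H}=4\varsigma\geq-4$, and \eqref{int} gives $\av H\leq7$. Finally $|A|\leq H$ by \eqref{gauss}.
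\end{proof}

\subsection{A global obstruction}

Write points of $S^3$ as $x=z_1+z_2\mathbf j$ with complex $z_1,z_2$. For a positive integer $n$ let $\omega:=e^{2\pi i/n^2}$, and let $G_n$ be the group generated by the isometry
\begin{equation}
x\mapsto\omega\,x\,\omega^n=\omega^{1+n}z_1+\omega^{1-n}z_2\,\mathbf j .
\label{action}
\end{equation}
Both $1+n$ and $1-n$ are prime to $n^2$. So $G_n$ has order $n^2$ and acts freely, and $S^3/G_n$ is a lens space.

\begin{thr}\label{nogo}
Let $\Sigma=S^3/G_n$ with $n\geq73$. There is a real-analytic metric $q$ on $\Sigma$ and a point of the phase space with this metric and with $\xi^I=0$, which satisfies all the constraints and cannot be gauge-transformed to a point with $\xi^I=0$ and $\sigma=0$.
\end{thr}

\begin{proof}
{\em The data.} Let $q$ be the round metric of curvature one. The map
\[
\psi_1:S^3\to S^3,\qquad \psi_1(x):=\frac{z_1^n+\bar z_2^n\,\mathbf j}{|z_1^n+\bar z_2^n\,\mathbf j|},
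\]
has degree $-n^2$ and satisfies $\psi_1(\omega x\omega^n)=\psi_1(x)\omega^n$. Let $\psi_2$ be the composition of the covering $S^3\to\Sigma$ with a smooth map $\Sigma\to S^3$ of degree one. It is $G_n$-invariant and has degree $n^2$. Degrees add under pointwise multiplication. So $\psi:=\psi_2\psi_1$ is null-homotopic, and it has the same equivariance as $\psi_1$. With $(\mathbf i_I)=(\mathbf i,\mathbf j,\mathbf k)$, the orthonormal frame
\[
x\mapsto x\,\psi(x)^{-1}\,\mathbf i_I\,\psi(x)\in T_xS^3
\]
is therefore $G_n$-invariant and homotopic on $S^3$ to the left-invariant frame $(x\,\mathbf i_I)$. It descends to $\Sigma$, and we let $\theta$ be the dual coframe.

The unit Killing field $Y(x)=\mathbf ix$ descends to $\Sigma$ as well. Put $r^{IJ}:=2(3Y^IY^J-\delta^{IJ})$. This tensor is symmetric. It is divergence-free, since $\dv Y=0$ and $\nabla_YY=0$. Moreover $Q(r)=24=4\Scal$. In view of \eqref{Scal}, the rotation, vector and scalar constraints hold. We set $\xi^I=0$ and define $\zeta_I$ by the boost constraint.

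{\em The contradiction.} Gauge transformations preserve $q$ and move the coframe along a continuous path of coframes. If one of them led to $\xi^I=0$ and $\sigma=0$, we would obtain a $G_n$-invariant divergence-free orthonormal frame $(\ve_I)$ on $S^3$ homotopic to a left-invariant one. By Lemma \ref{bound} it would satisfy $\av{|A|}\leq7$.

Let $F:=|z_1|^2$. Its level sets are the orbits of the torus $\Tor$ of isometries $x\mapsto e^{i\alpha_1}xe^{i\alpha_2}$. The function $F$ is uniformly distributed on $[0,1]$ and $|\nabla F|=2\sqrt{F(1-F)}\leq1$, so $\av{|\nabla F|}=\pi/4$. The eigenvalues of its Hessian lie in $[-2,2]$. Consider the $G_n$-invariant map
\[
v:=(\ve_1F,\ve_2F,\ve_3F):S^3\to\R^3 .
\]
We have $|v|=|\nabla F|$, and \eqref{A} gives $|dv(X)|\leq(2+|A|)|X|$. For every smooth function $\varphi$,
\[
\av{\varphi'(F)\,v_I}=\av{\dv(\varphi(F)\,\ve_I)}=0 .
\]
Hence the average of $v$ over each orbit of $\Tor$ is zero.

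The elements of $G_n$ correspond to $(\alpha_1,\alpha_2)=2\pi(j/n+l/n^2,\,l/n)$ with integers $j,l$. Choosing first $l$ and then $j$ we can approximate any pair of angles within $\pi/n$ in each entry. So every $t\in\Tor$ is the composition of an element of $G_n$ with the time-one flow of a Killing field of length at most $2\pi/n$. Integrating $dv$ along this volume-preserving flow we find
\[
\av{|v\circ t-v|}\leq\frac{2\pi}{n}\av{2+|A|}\leq\frac{18\pi}{n}.
\]
Averaging over $t\in\Tor$ gives $\pi/4=\av{|v|}\leq18\pi/n$, that is, $n\leq72$. This contradicts our assumption.
\end{proof}

\section{Summary and outlook}

We strengthened the gauge $\xi^I=0$ of \cite{oko} by the condition that $\sigma=\theta_I\we\hd d\theta^I$ be exact. The stronger gauge can still be reached from every smooth point of the phase space and on the whole slice. It removes the only second-order term from the constraints. As a result all smooth vacuum initial data on oriented three-manifolds are described globally by the first-order system \eqref{system}.

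We also settled the attainability of the gauge $\sigma=0$. It can always be reached locally, without the analyticity required in \cite{os}. It cannot always be reached globally, as shown by vacuum data on round lens spaces.

Two questions remain open. First, Theorem \ref{nogo} excludes coclosed coframes from one homotopy class, which is what matters for transformations generated by the constraints. We do not know whether some closed Riemannian three-manifold has no coclosed orthonormal coframe in any class. Second, $d\sigma=0$ is a single equation for three rotation angles. It would be interesting to know whether the remaining freedom can be used globally to simplify the vector constraint.

\end{document}
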